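# A short proof of the decomposition of the Chow groups and the motive of the Hilbert scheme of points on a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the theorem of de Cataldo and Migliorini on the rational Chow groups and the Chow motive of the Hilbert scheme of points on a nonsingular surface, using dimension counts and the positivity of proper intersections.

## 1. Introduction

This note gives a short proof of the theorem of de Cataldo and Migliorini [6, Theorems 5.4.1 and 6.2.1]. The theorem expresses the rational Chow groups and the Chow motive of the Hilbert scheme $X^{[n]}$ of a nonsingular surface $X$ in terms of products of symmetric powers of $X$, one for each partition $\nu$ of $n$. The proof works over any field.

Two earlier proofs are known to us. In the original one [6], injectivity comes from the intersection number computed by Ellingsrud and Strømme [10]. Surjectivity, the harder half, is proved stratum by stratum. It uses that number again, Briançon's irreducibility theorem [2], the cell decompositions of the punctual Hilbert schemes [9], and an analysis of multipartitions. The second proof [7] is shorter, but it relies on the decomposition theorem [1], both to invert the intersection forms and to show that the resulting projectors add up to the diagonal. Göttsche's computation [13] takes place in the Grothendieck ring and does not by itself give the isomorphism. The formulation with Nakajima operators in [14] is deduced from [6].

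None of these results is used here. Let $\gamma_\nu$ be the incidence correspondence attached to $\nu$. The space $X^{[n]}\times_{X^{(n)}}X^{[n]}$ has one top-dimensional component for each partition, and the diagonal is one of them. The cycles $\gamma_\nu\circ{}^t\gamma_\nu$ are triangular with respect to these components, with positive leading coefficients. Hence
$$\Delta=\sum_\nu c_\nu\,\gamma_\nu\circ{}^t\gamma_\nu$$
for some rational numbers $c_\nu$, and this gives surjectivity. Composing this identity with $\gamma_\nu$ shows that the intersection number needed for injectivity is a multiplicative inverse of $c_\nu$. It is therefore nonzero, and there is no need to compute it.

Several ingredients come from earlier work. The correspondences, and the dimension argument for their orthogonality, are those of [6]. The triangular expansion also appears in [6, §6.1], where the formula for the diagonal is deduced *from* the main theorem. Triangular bases of top-dimensional cycles are familiar from Springer theory [4, §3.4]. The induction in §2.2 is a pared-down form of the method of [10, §3] and [8]. What is new, as far as we know, is that triangularity alone yields surjectivity and then forces injectivity.

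We quote only the basic properties of $X^{[n]}$ stated in §2.1 and general intersection theory [12]. In particular, we prove the one fact about punctual Hilbert schemes that we need.

The dimension counts occupy §2. In §3 we recall the calculus of correspondences and define the map $\hat\Gamma_*$. The two steps just described are Propositions 4.1.1 and 4.2.1, and the main result is Theorem 4.3.1. In §5 we deduce the statement for motives and pass to an arbitrary ground field.

## 2. Some fibre products and their components

### 2.1. Notation

Until §5.2 the ground field $k$ is algebraically closed, of any characteristic. Schemes are separated and of finite type over $k$, and points are closed points. We put $\dim\emptyset=-\infty$.

Let $X$ be an irreducible nonsingular surface; such a surface is quasi-projective. Fix $n\ge 1$ and write $S=X^{(n)}$ for the symmetric product. The Hilbert scheme $X^{[n]}$ is nonsingular and irreducible of dimension $2n$, and the Hilbert–Chow morphism $\pi:X^{[n]}\to S$ is proper ([11]; see also [3, Chapter 7]).

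For a partition $\nu=(\nu_1,\dots,\nu_l)$ of $n$, of length $l=l(\nu)$, put $X^\nu=X^l$. Let $\Sigma_\nu$ be the group of permutations $\sigma$ of $\{1,\dots,l\}$ with $\nu_{\sigma(i)}=\nu_i$ for all $i$, and let
$$q:X^\nu\to X^{(\nu)}=X^\nu/\Sigma_\nu$$
be the quotient map. The morphism
$$X^\nu\to S,\qquad (x_1,\dots,x_l)\mapsto \nu_1x_1+\dots+\nu_lx_l,$$
is $\Sigma_\nu$-invariant. It is finite, being a closed imbedding into $X^n$ followed by $X^n\to S$.

Let $X^\nu_{reg}\subseteq X^\nu$ be the open set where the $x_i$ are distinct, and let $S_\nu$ be its image. The $S_\nu$ are irreducible, locally closed, of dimension $2l(\nu)$, and they partition $S$. In particular, their closures are distinct. The image of $X^\nu$ is $\overline S_\nu$. We partially order the partitions by setting $\mu\preceq\nu$ if $\overline S_\mu\subseteq\overline S_\nu$.

We say that a scheme *has a main component of dimension $d$* if one of its irreducible components has dimension $d$ and all the others have smaller dimension. This property passes to products, the dimensions being added.

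**Lemma 2.1.1.** *Let $W\to B$ be a morphism, with $B$ irreducible of dimension $b$. If every fibre has a main component of dimension $d$, then $W$ has a main component of dimension $b+d$, and this component dominates $B$.*

*Proof.* By the theorem on the dimension of fibres, $\dim W=b+d$. A component of that dimension dominates $B$ and meets the general fibre in dimension $d$, so it contains the main component of that fibre. Two such components therefore intersect in dimension $b+d$, and coincide. $\square$

### 2.2. The punctual Hilbert scheme

Fix $p\in X$, and let $R=\mathcal O_{X,p}$, with maximal ideal $\mathfrak m=(x,y)$. For $m\ge1$, let $\mathcal H_m\subseteq X^{[m]}$ be the reduced fibre of the Hilbert–Chow morphism over $mp$. Its points are the ideals $I\subset R$ of colength $m$.

Let $s(I)\ge 1$ be the dimension of the socle $(I:\mathfrak m)/I$. The Koszul complex
$$0\to R/I\to (R/I)^2\to R/I\to0$$
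computes $\mathrm{Tor}^R_*(R/I,k)$. Its homology groups are $(I:\mathfrak m)/I$, $I/\mathfrak mI$ and $k$, and its Euler characteristic is zero. Thus $\dim I/\mathfrak mI=s(I)+1$, and we have the following two facts.

(a) Given $I$, the ideals $J\supset I$ with $\dim J/I=1$ correspond to the lines in $(I:\mathfrak m)/I$. They form a family of dimension $s(I)-1$.

(b) Given $J\neq R$, the ideals $I\subset J$ with $\dim J/I=1$ correspond to the hyperplanes in $J/\mathfrak mJ$. They form a family of dimension $s(J)$.

The next lemma is a weak form of Briançon's theorem.

**Lemma 2.2.1.** *$\mathcal H_m$ has a main component of dimension $m-1$.*

*Proof.* Let $C_m\subseteq\mathcal H_m$ be the open set of ideals $I\not\subseteq\mathfrak m^2$. For such an ideal, the algebra $R/I$ is generated by $x$ or by $y$. In the first case
$$I=(y-a_1x-\dots-a_{m-1}x^{m-1},\;x^m)$$
for unique $a_i\in k$, and the second case is symmetric. So $C_m$ is covered by two open sets, each a bijective image of $\mathbb A^{m-1}$, and both contain $(y-x,x^m)$. Hence $C_m$ is irreducible of dimension $m-1$.

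The complement of $C_m$ is the finite union of the locally closed sets
$$N_{m,s}=\{I\in\mathcal H_m:\ I\subseteq\mathfrak m^2,\ s(I)=s\},\qquad 1\le s\le m.$$
It suffices to prove that
$$\dim N_{m,s}\le m-s-1.$$
For $m=1$ these sets are empty. Assume the bound for $m$, and consider the closed set
$$T=\{(I,J)\in\mathcal H_{m+1}\times\mathcal H_m:\ I\subseteq J\cap\mathfrak m^2\}.$$

If $J\in C_m$, the inclusions $I\subseteq J\cap\mathfrak m^2\subsetneq J$ force $I=J\cap\mathfrak m^2$. So the part of $T$ over $C_m$ has dimension at most $m-1$. By (b), the part over $N_{m,s}$ has dimension at most $(m-s-1)+s$. Therefore $\dim T\le m-1$.

By (a), the fibre of $T$ over any point of $N_{m+1,s}$ has dimension $s-1$. Hence $\dim N_{m+1,s}\le m-s$, which is the bound for $m+1$. $\square$

### 2.3. Three fibre products

Put
$$\Gamma^\nu=(X^\nu\times_SX^{[n]})_{red},\qquad Z=(X^{[n]}\times_SX^{[n]})_{red}.$$

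**Proposition 2.3.1.**

(i) *$\Gamma^\nu$ has a main component $G^\nu$ of dimension $n+l(\nu)$. It is stable under $\Sigma_\nu$ and maps onto $X^\nu$.*

(ii) *$Z$ has dimension $2n$. Its components of that dimension can be labelled $D^\nu$, one for each partition $\nu$, so that the image of $D^\nu$ in $S$ is $\overline S_\nu$.*

(iii) *If $\mu\ne\nu$, then $\dim (X^\nu\times_SX^\mu)<l(\mu)+l(\nu)$. The scheme $X^\nu\times_SX^\nu$ has dimension $2l(\nu)$, and its components of that dimension are the graphs of the elements of $\Sigma_\nu$.*

*Proof.* Taking unions of subschemes gives a bijective proper morphism from a product $\prod_i\mathcal H_{\lambda_i}$ to the fibre of $\pi$ over a point of $S_\lambda$. By Lemma 2.2.1, this fibre has a main component of dimension $n-l(\lambda)$. In particular, $\dim\pi^{-1}(S_\lambda)=n+l(\lambda)$.

(i) By Lemma 2.1.1, the part of $\Gamma^\nu$ over $X^\nu_{reg}$ has a main component of dimension $n+l(\nu)$, which dominates $X^\nu_{reg}$. Let $G^\nu$ be its closure. The rest of $\Gamma^\nu$ maps with finite fibres to the union of the $\pi^{-1}(S_\lambda)$ with $l(\lambda)<l(\nu)$, so it has smaller dimension. The component $G^\nu$ is $\Sigma_\nu$-stable by uniqueness, and it maps onto $X^\nu$ because $\pi$ is proper.

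(ii) By Lemma 2.1.1, the part of $Z$ over $S_\nu$ has a main component of dimension $2l(\nu)+2(n-l(\nu))=2n$, which dominates $S_\nu$. Take its closure for $D^\nu$.

(iii) The scheme $X^\nu\times_SX^\mu$ is finite over $\overline S_\nu\cap\overline S_\mu$. Its dimension is thus at most $2l(\nu)$ and at most $2l(\mu)$. Equality in both bounds forces $\overline S_\nu=\overline S_\mu$, so averaging them gives the first assertion.

If $\mu=\nu$, the points over $S_\nu$ are the pairs $(x,\sigma x)$ with $x\in X^\nu_{reg}$ and $\sigma\in\Sigma_\nu$. The part over $\overline S_\nu\setminus S_\nu$ has dimension less than $2l(\nu)$. $\square$

**Remark 2.3.2.** It is known that $\Gamma^\nu$ is irreducible [6, §2], so that in fact $G^\nu=\Gamma^\nu$. We shall not need this.

## 3. Correspondences

### 3.1. Review of intersection theory

Chow groups have rational coefficients throughout. They do not change on passing to the reduced scheme. If $\dim W\le d$, then the $d$-dimensional components of $W$ form a *basis* of $A_d(W)$, since there are no subvarieties of dimension $d+1$ to produce relations. For this reason we keep correspondences on fibre products over $S$.

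Let $M_1,M_2,M_3$ be irreducible nonsingular varieties, proper over $S$, and let $\delta_i:M_i\to M_i\times M_i$ be the diagonal imbeddings. A correspondence from $M_1$ to $M_2$ is a class $\alpha\in A_a(M_1\times_SM_2)$. Exchanging the factors gives its transpose ${}^t\alpha$. For $\beta\in A_b(M_2\times_SM_3)$ and $z\in A_j(M_1)$ one sets
$$\beta\circ\alpha=p_{13*}\,\delta_2^!(\alpha\times\beta)\in A_{a+b-\dim M_2}(M_1\times_SM_3),$$
$$\alpha_*z=p_{2*}\,\delta_1^!(z\times\alpha)\in A_{j+a-\dim M_1}(M_2).$$
Here $\delta_i^!$ is the refined Gysin map. The projections $p_{13}:M_1\times_SM_2\times_SM_3\to M_1\times_SM_3$ and $p_2:M_1\times_SM_2\to M_2$ are proper.

We use the following standard rules. They are formal consequences of [12, Theorems 6.2, 6.4 and 6.5]; see [12, §16.1, especially Remark 16.1] and, for this relative form, [5, §2].

1. Composition is associative, and diagonals are identities. Moreover, ${}^t(\beta\circ\alpha)={}^t\alpha\circ{}^t\beta$ and $(\beta\circ\alpha)_*=\beta_*\alpha_*$.
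2. Let $[\sigma]$ be the class of the graph of an $S$-automorphism $\sigma$ of $M_1$. Then $[\sigma]_*=\sigma_*$ and $\alpha\circ[\sigma]=(\sigma^{-1}\times1)_*\alpha$. In particular, $[\tau]\circ[\sigma]=[\tau\sigma]$.
3. If the $M_i$ are projective, push-forward to the products $M_i\times M_j$ turns $\circ$ into the usual composition of correspondences.

We also need the positivity of proper intersections, in the following form [12, Lemma 7.1 and Proposition 7.1].

**Lemma 3.1.1.** *Let $V\subseteq M_1\times_SM_2$ and $W\subseteq M_2\times_SM_3$ be irreducible closed subvarieties, and put $d=\dim V+\dim W-\dim M_2$. Suppose that $\dim (V\times_{M_2}W)\le d$. Then every component of $V\times_{M_2}W$ has dimension $d$ and occurs in $\delta_2^![V\times W]$ with a strictly positive coefficient.*

### 3.2. The morphism $\hat\Gamma_*$

Define
$$\gamma_\nu=[G^\nu]\in A_{n+l(\nu)}(X^\nu\times_SX^{[n]}),\qquad e_\nu=\frac1{|\Sigma_\nu|}\sum_{\sigma\in\Sigma_\nu}[\sigma].$$
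The correspondence $e_\nu$ is idempotent and equal to its transpose. It acts on $A_*(X^\nu)$ as the projection onto the invariants. Since $G^\nu$ is $\Sigma_\nu$-stable,
$$\gamma_\nu\circ e_\nu=\gamma_\nu,\qquad e_\nu\circ{}^t\gamma_\nu={}^t\gamma_\nu.\tag{1}$$

The pull-back $q^*$ identifies $A_*(X^{(\nu)})$ with $A_*(X^\nu)^{\Sigma_\nu}$ [12, Example 1.7.6]. The map attached in [6, §§4.3–4.4] to $\hat\Gamma^\nu=\Gamma^\nu/\Sigma_\nu$ is
$$\hat\Gamma^\nu_*=\frac1{|\Sigma_\nu|}\,[\Gamma^\nu]_*\,q^*:\ A_*(X^{(\nu)})\to A_*(X^{[n]}),$$
where $[\Gamma^\nu]$ is the fundamental cycle. We write $\hat\Gamma_*$ for the sum of these maps over all partitions of $n$.

## 4. The Chow groups of $X^{[n]}$

### 4.1. A decomposition of the diagonal

Let $\Delta\in A_{2n}(Z)$ be the class of the diagonal of $X^{[n]}$.

**Proposition 4.1.1.** *The classes $\gamma_\nu\circ{}^t\gamma_\nu$ form a basis of $A_{2n}(Z)$. In particular, there are unique $c_\nu\in\mathbb Q$ such that*
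$$\Delta=\sum_\nu c_\nu\,\gamma_\nu\circ{}^t\gamma_\nu.\tag{2}$$

*Proof.* By Proposition 2.3.1(ii), the $[D^\mu]$ form a basis of $A_{2n}(Z)$. Write
$$\gamma_\nu\circ{}^t\gamma_\nu=\sum_\mu a_{\mu\nu}[D^\mu].$$
This composition is computed on
$$Y={}^tG^\nu\times_{X^\nu}G^\nu\subseteq X^{[n]}\times_SX^\nu\times_SX^{[n]}.$$
The projection $p_{13}$ is finite, because $X^\nu\to S$ is finite. Hence
$$\dim Y\le\dim Z=2n=2\dim G^\nu-\dim X^\nu.$$
By Lemma 3.1.1, every component of $Y$ has dimension $2n$ and is counted with positive multiplicity. The finite map $p_{13}$ sends each of them onto some $D^\mu$, with positive degree. There is no cancellation, so $p_{13}(Y)$ is exactly the union of the $D^\mu$ with $a_{\mu\nu}\neq0$.

Since $G^\nu$ maps onto $X^\nu$, so does $Y$. Taking images in $S$, we find
$$\overline S_\nu=\bigcup_{\mu:\ a_{\mu\nu}\ne0}\overline S_\mu.$$
Thus $a_{\mu\nu}\ne0$ implies $\mu\preceq\nu$. As $\overline S_\nu$ is irreducible, it is one of the sets on the right, so $a_{\nu\nu}\ne0$. The matrix $(a_{\mu\nu})$ is therefore triangular with nonzero diagonal entries, hence invertible. $\square$

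**Example 4.1.2.** Let $n=2$. Then $G^{(1,1)}$ is the blow-up $B$ of $X^2$ along the diagonal, a double cover of $X^{[2]}$, and $G^{(2)}$ is the exceptional divisor $E$. The components of $B\times_{X^2}B$ are the diagonal of $B$ and $E\times_XE$, each of multiplicity one. So
$$\gamma_{(1,1)}\circ{}^t\gamma_{(1,1)}=2\Delta+\gamma_{(2)}\circ{}^t\gamma_{(2)},$$
which gives $c_{(1,1)}=1/2$ and $c_{(2)}=-1/2$.

### 4.2. The orthogonality relations

**Proposition 4.2.1.** *With the numbers $c_\nu$ of (2), we have*
$${}^t\gamma_\mu\circ\gamma_\nu=0\quad\text{for }\mu\ne\nu,\qquad\qquad c_\nu\,{}^t\gamma_\nu\circ\gamma_\nu=e_\nu.\tag{3}$$

*Proof.* The class ${}^t\gamma_\mu\circ\gamma_\nu$ lies in $A_{l(\mu)+l(\nu)}(X^\nu\times_SX^\mu)$. By Proposition 2.3.1(iii), this group is zero if $\mu\neq\nu$, and it is spanned by the $[\sigma]$, $\sigma\in\Sigma_\nu$, if $\mu=\nu$. Since $[\sigma]\circ e_\nu=e_\nu$, it follows from (1) that
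$${}^t\gamma_\nu\circ\gamma_\nu=({}^t\gamma_\nu\circ\gamma_\nu)\circ e_\nu=b_\nu e_\nu$$
for some $b_\nu\in\mathbb Q$.

Now compose (2) with $\gamma_\nu$:
$$\gamma_\nu=\Delta\circ\gamma_\nu=\sum_\mu c_\mu\,\gamma_\mu\circ({}^t\gamma_\mu\circ\gamma_\nu)=c_\nu b_\nu\,\gamma_\nu\circ e_\nu=c_\nu b_\nu\,\gamma_\nu.$$
This is an equality in $A_{n+l(\nu)}(\Gamma^\nu)$, of which $\gamma_\nu$ is a basis by Proposition 2.3.1(i). Hence $c_\nu b_\nu=1$. $\square$

**Remark 4.2.2.** For a complex projective surface, $b_{(n)}$ is the intersection number $(-1)^{n-1}n$ of [10]. The argument above shows that it is nonzero without evaluating it.

### 4.3. The isomorphism of Chow groups

**Theorem 4.3.1** (de Cataldo–Migliorini). *For every irreducible nonsingular surface $X$ over an algebraically closed field, the map*
$$\hat\Gamma_*:\ \bigoplus_{\nu\vdash n}A_*(X^{(\nu)})\longrightarrow A_*(X^{[n]})$$
*is bijective. Moreover, $A_j(X^{[n]})\simeq\bigoplus_{\nu\vdash n} A_{j-n+l(\nu)}(X^{(\nu)})$ for every $j$.*

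*Proof.* Let $V=\bigoplus_\nu A_*(X^\nu)^{\Sigma_\nu}$, graded by placing $A_j(X^\nu)^{\Sigma_\nu}$ in degree $j+n-l(\nu)$. Consider the degree-preserving maps
$$\Phi:V\to A_*(X^{[n]}),\qquad (z_\nu)_\nu\mapsto\sum_\nu(\gamma_\nu)_*z_\nu,$$
$$\Psi:A_*(X^{[n]})\to V,\qquad z\mapsto\big(c_\nu({}^t\gamma_\nu)_*z\big)_\nu.$$
By (1), $\Psi$ does take values in $V$. By (2), $\Phi\Psi=\mathrm{id}$, and by (3), $\Psi\Phi=\mathrm{id}$. This proves the second assertion.

Identify $\bigoplus_\nu A_*(X^{(\nu)})$ with $V$ by the maps $q^*/|\Sigma_\nu|$. Then $\hat\Gamma_*=\Phi+N$, where $N$ is the contribution of the components of the $\Gamma^\nu$ other than $G^\nu$, if there are any. These have smaller dimension, so $N$ strictly lowers degrees. Hence $\Psi N$ is nilpotent, and $\hat\Gamma_*=\Phi(\mathrm{id}+\Psi N)$ is bijective. $\square$

**Remark 4.3.2.** The identities (1)–(3) can be restricted over any open subset $U\subseteq S$. The theorem therefore remains true after base change to $U$.

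## 5. The motive of $X^{[n]}$

### 5.1. The structure of the motive

Write $h(M)(r)$ for the rational Chow motive of a nonsingular projective variety $M$, tensored with the $r$-th power of the Lefschetz motive. We use the covariant convention
$$\mathrm{Hom}\big(h(M)(r),h(M')(r')\big)=A_{\dim M+r-r'}(M\times M').$$
For projective $X$, the motive of the quotient $X^{(\nu)}$ is $h(X^{(\nu)})=(X^\nu,e_\nu)$; compare [12, Example 16.1.13].

**Theorem 5.1.1** (de Cataldo–Migliorini). *If $X$ is projective, the correspondences $\gamma_\nu$ define an isomorphism of effective Chow motives with rational coefficients*
$$\bigoplus_{\nu\vdash n}h(X^{(\nu)})(n-l(\nu))\ \xrightarrow{\ \sim\ }\ h(X^{[n]}).$$
*Its inverse is $(c_\nu\,{}^t\gamma_\nu)_\nu$.*

*Proof.* Push (1)–(3) forward from the fibre products to the products. Since $\gamma_\nu$ has dimension $n+l(\nu)$, (1) says that $\gamma_\nu$ and $c_\nu\,{}^t\gamma_\nu$ are morphisms between the motives indicated. By (2) and (3), the two compositions are identities. $\square$

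### 5.2. Arbitrary ground fields

**Proposition 5.2.1.** *Theorem 4.3.1 holds for a smooth, geometrically irreducible, quasi-projective surface over any field $k$. So does Theorem 5.1.1 when the surface is projective.*

*Proof.* The schemes $X^{[n]}$, $S$, $X^\nu$ and the maps between them are defined over $k$, compatibly with extension to $\bar k$. The scheme $X^\nu\times_SX^{[n]}$ has a main component, because it has one over $\bar k$. Let $\gamma'_\nu$ be its class. Over $\bar k$ it becomes $r_\nu\gamma_\nu$ for some integer $r_\nu>0$. Thus $\gamma'_\nu$ and $c'_\nu=c_\nu/r_\nu^2$ satisfy (1)–(3) after extension to $\bar k$.

Extension of scalars commutes with composition of correspondences [12, Example 6.2.9]. Each of the identities (1)–(3) lies in a group $A_d(W)$ with $\dim W\le d$. Such a group is a group of cycles, on which extension of scalars is injective. So the identities hold over $k$, and the proofs of the two theorems apply unchanged. $\square$

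## References

[1] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque **100** (1982).

[2] J. Briançon, "Description de $\mathrm{Hilb}^n\mathbb C\{x,y\}$," Invent. Math. **41** (1977), 45–89.

[3] M. Brion, S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Progress in Mathematics 231, Birkhäuser, 2005.

[4] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.

[5] A. Corti, M. Hanamura, "Motivic decomposition and intersection Chow groups, I," Duke Math. J. **103** (2000), 459–522.

[6] M. A. de Cataldo, L. Migliorini, "The Chow groups and the motive of the Hilbert scheme of points on a surface," J. Algebra **251** (2002), 824–848. Numbering as in arXiv:math/0005249.

[7] M. A. de Cataldo, L. Migliorini, "The Chow motive of semismall resolutions," Math. Res. Lett. **11** (2004), 151–170.

[8] G. Ellingsrud, M. Lehn, "Irreducibility of the punctual quotient scheme of a surface," Ark. Mat. **37** (1999), 245–254.

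[9] G. Ellingsrud, S. A. Strømme, "On a cell decomposition of the Hilbert scheme of points in the plane," Invent. Math. **91** (1988), 365–370.

[10] G. Ellingsrud, S. A. Strømme, "An intersection number for the punctual Hilbert scheme of a surface," Trans. Amer. Math. Soc. **350** (1998), 2547–2552.

[11] J. Fogarty, "Algebraic families on an algebraic surface," Amer. J. Math. **90** (1968), 511–521.

[12] W. Fulton, *Intersection Theory*, Springer-Verlag, 1984.

[13] L. Göttsche, "On the motive of the Hilbert scheme of points on a surface," Math. Res. Lett. **8** (2001), 613–627.

[14] A. Neguţ, G. Oberdieck, Q. Yin, "Motivic decompositions for the Hilbert scheme of points of a K3 surface," J. Reine Angew. Math. **778** (2021), 65–95.
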